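# A short proof of the Andersson–Wulcan decomposition of residue currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson and Wulcan proved that the residue current of a free resolution of a module $M$ splits over the associated primes of $M$, and that the pieces give a minimal primary decomposition. Their proof rests on the theory of pseudomeromorphic currents. We give a proof without that theory. On a log resolution the current is a finite sum of terms, each carried by one divisor. If a term has centre $\mathfrak p$ and its lowest nonzero component has degree $k$, then
$$\operatorname{codim}\mathfrak p\le k\le \operatorname{pd}M_{\mathfrak p}.$$
Hence $\mathfrak p$ is associated, and the theorem follows by grouping terms.

## 1. The theorem

Let $\mathcal O$ be the ring of holomorphic germs at $0\in\mathbb C^n$. Currents and analytic sets in $\mathbb C^n$ are regarded as germs at $0$. Let $J\subset\mathcal O^{r_0}$ be a submodule, put $M=\mathcal O^{r_0}/J$, and take a free resolution
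$$0\to\mathcal O^{r_N}\xrightarrow{F_N}\cdots\xrightarrow{F_2}\mathcal O^{r_1}\xrightarrow{F_1}\mathcal O^{r_0}\to M\to0 .$$
Give the corresponding trivial bundles $E_k$ arbitrary smooth Hermitian metrics. Let $F_0$ be a holomorphic matrix whose kernel is generically the image of $F_1$. If $(0)\notin\operatorname{Ass}M$, then $F_0=0$.

**The residue current** [AW1]. Let $\rho_k$ be the generic rank of $F_k$, and let $\Delta_k=\Lambda^{\rho_k}F_k$ be the tuple of its $\rho_k$-minors. Put $Z_k=V(\Delta_k)$ and $Z=\bigcup_{k\ge1}Z_k$. The minimal (Moore–Penrose) inverse $\sigma_k$ of $F_k$ is smooth outside $Z_k$. Outside $Z$ set
$$u_k=\sigma_k\,\bar\partial\sigma_{k-1}\wedge\dots\wedge\bar\partial\sigma_1,\qquad u=(u_1,\dots,u_N).$$
Applying $\bar\partial$ to $\sigma_k\sigma_{k-1}=0$ gives
$$u_1=\sigma_1,\qquad u_k=-\bar\partial\sigma_k\wedge u_{k-1}\quad(k\ge2).\tag{1}$$
Let $f\not\equiv0$ be a holomorphic tuple vanishing on $Z$. The residue current is
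$$R=(R_1,\dots,R_N)=\bar\partial|f|^{2\lambda}\wedge u\,\big|_{\lambda=0},$$
where the value at $0$ is obtained by analytic continuation from $\operatorname{Re}\lambda\gg0$. We use ordinary products of matrices of forms. The conventions of [AW1] change each $R_k$ at most by a sign.

**Restrictions** [AW2]. For a current $T$ and an analytic set $W=V(h)$, where $h\not\equiv0$ is a holomorphic tuple, put
$$\mathbf 1_WT=T-|h|^{2\lambda}T\big|_{\lambda=0}.$$
For the currents we use, existence and independence of $h$ are proved below. A germ of a current has finite order, so it is killed by $|h|^{2\lambda}$ for $\operatorname{Re}\lambda\gg0$ if it is supported in $W$ [Hö, Theorem 2.3.3]. Thus
$$\operatorname{supp}T\subset W\ \Longrightarrow\ \mathbf 1_WT=T.\tag{2}$$
A current supported in an irreducible germ $V$ has the *standard extension property* (SEP) if $\mathbf 1_WT=0$ for every analytic $W\subsetneq V$.

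Set $R^{(0)}=F_0$. For nonzero $\mathfrak p\in\operatorname{Ass}M$ set
$$R^{\mathfrak p}=\mathbf 1_{V(\mathfrak p)}R-\mathbf 1_{W_{\mathfrak p}}R,\qquad W_{\mathfrak p}=\bigcup_{\mathfrak q\in\operatorname{Ass}M,\ \mathfrak q\supsetneq\mathfrak p}V(\mathfrak q).$$
This is the current $\mathbf 1_{V(\mathfrak p)\setminus W_{\mathfrak p}}R$ of [AW2]. We write $\operatorname{ann}T=\{\xi\in\mathcal O^{r_0}:T\xi=0\}$.

**Theorem** (Andersson–Wulcan [AW2, Theorem 5.1]).

1. $R=\sum R^{\mathfrak p}$, where the sum is over the nonzero $\mathfrak p\in\operatorname{Ass}M$.
2. For each $\mathfrak p\in\operatorname{Ass}M$, the current $R^{\mathfrak p}$ is supported in $V(\mathfrak p)$ and has the SEP there.
3. Each $\operatorname{ann}R^{\mathfrak p}$ is $\mathfrak p$-primary, and
$$J=\ker F_0\cap\operatorname{ann}R=\bigcap_{\mathfrak p\in\operatorname{Ass}M}\operatorname{ann}R^{\mathfrak p}$$
gives a minimal primary decomposition of $J$.

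## 2. Earlier work and what is new

The only proof of the theorem known to me is the original one. It has four stages.

- It introduces pseudomeromorphic currents, built from products of residues by towers of resolutions, and proves a dimension principle for them [AW2, §2].
- It constructs a Boolean calculus of restrictions to constructible sets [AW2, §3].
- It proves the SEP of $R^{\mathfrak p}$ by induction on the degree, after analysing the components of the sets $Z_k$ [AW2, Lemma 5.2].
- It uses the SEP and the Boolean calculus to show that the pieces add up to $R$.

It also quotes the duality theorem $J=\ker F_0\cap\operatorname{ann}R$ from [AW1]. A later account of the pseudomeromorphic calculus is [AW3].

What is new here is a proof that dispenses with these four stages. We start with explicit terms that visibly add up to $R$, each with a single residue factor. The only real question is then which terms are nonzero. Part (c) of the Proposition below answers it by the inequality in the abstract. It shows that every term with a non-associated centre vanishes individually, and it gives the explicit formula (8) for $R^{\mathfrak p}$. It also supplies the vanishing needed for the duality theorem, so we quote no result of residue theory.

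Several ingredients have precedents, and we prove each in the form needed.

- The local form (3) and the recursion (1) come from [AW1, §2].
- Counting antiholomorphic degrees on a resolution is an argument of Passare–Tsikh–Yger [PTY]. It is combined with (1) in the proof of [AW1, Theorem 3.1].
- Part (b) of the Proposition is the monomial computation underlying the restrictions in [AW2] and [AW3, §2.2].
- Jonsson and Wulcan [JW, §6] used pseudomeromorphic restrictions to split Bochner–Martinelli currents supported at a point over the divisors of a log resolution.

Besides basic facts on distributions, analytic sets and associated primes, we use two classical theorems.

**Principalization** [Hi, BM]. Given finitely many nonzero tuples of germs, there is a proper modification $\pi:Y\to X$ of a neighbourhood of $0$, with $Y$ smooth, having the following property. In suitable coordinates $t$ centred at any point of $Y$, each tuple pulls back to a monomial times a nowhere vanishing tuple.

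**The Auslander–Buchsbaum formula** [E, Theorem 19.9]. If $\mathfrak p\subset\mathcal O$ is prime and $M_{\mathfrak p}\neq0$, then over the regular local ring $\mathcal O_{\mathfrak p}$,
$$\operatorname{pd}M_{\mathfrak p}=\operatorname{codim}\mathfrak p-\operatorname{depth}M_{\mathfrak p}.$$
Here $\operatorname{pd}$ is projective dimension. Recall that the depth is zero exactly when $\mathfrak p\in\operatorname{Ass}M$.

## 3. The terms of $R$

Fix a finite list $\mathcal H$ of nonzero tuples that contains $f$ and all the $\Delta_k$. Let $\pi$ principalize $\mathcal H$. We first work in one chart $t$ as above.

**The form $u$ has monomial poles.** Outside $Z_k$, for every $B\in\operatorname{Hom}(E_k,E_{k-1})$, we have the classical Cramer rule for minimal inverses:
$$\operatorname{tr}(\sigma_kB)=\frac{\big\langle \frac{d}{ds}\Lambda^{\rho_k}(F_k+sB)|_{s=0},\ \Delta_k\big\rangle}{|\Delta_k|^2}.$$
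Indeed, in orthonormal bases in which $F_k$ is diagonal with nonzero entries $d_1,\dots,d_{\rho_k}$, both sides equal $\sum_j B_{jj}/d_j$.

Write $\pi^*\Delta_k=t^{b_k}G_k$ with $G_k$ nowhere zero. The factor $\bar t^{\,b_k}$ cancels in the formula, so $t^{b_k}\pi^*\sigma_k$ extends smoothly. Hence so does $t^{b_k}\pi^*\bar\partial\sigma_k$. With $a=\sum_k b_k$ we get
$$\pi^*u=\alpha/t^a,\qquad\alpha=(\alpha_1,\dots,\alpha_N)\text{ smooth}.\tag{3}$$
If $a_i>0$, then $t_i$ divides $\pi^*f$, because $f$ vanishes on $Z$.

**Residues of a monomial.** In one variable, for an integer $c\ge0$ and $\operatorname{Re}\mu\gg0$,
$$\frac{|s|^{2\mu}}{s^c}=\frac1{(\mu+1)\cdots(\mu+c)}\,\frac{\partial^c}{\partial\bar s^c}\Big(|s|^{2\mu}\frac{\bar s^c}{s^c}\Big).$$
The right side is a holomorphic family of distributions of order at most $c$ for $\operatorname{Re}\mu>-1$. By taking tensor products, $\prod_j|t_j|^{2\mu_j}t_j^{-a_j}$ continues to a holomorphic family $P(\mu)$ on $\{\operatorname{Re}\mu_j>-1\text{ for all }j\}$. Put
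$$\tau_i=\frac{\partial P(0)}{\partial\bar t_i}\,d\bar t_i,\qquad\text{so that}\quad\bar\partial P(0)=\sum_i\tau_i .$$
By continuation, $t_i^{a_i}P(0)$ is independent of $t_i$, and $\bar t_i\,\partial P(\mu)/\partial\bar t_i=\mu_iP(\mu)$. Therefore
$$t_i^{a_i}\tau_i=0,\qquad\bar t_i\tau_i=0,\qquad d\bar t_i\wedge\tau_i=0.\tag{4}$$
For a monomial $t^m$ and $\operatorname{Re}\lambda\gg0$, continuation in $\mu$ also gives $|t^m|^{2\lambda}P(0)=P(\lambda m)$. If $m_i=0$, the factor $|t^m|^{2\lambda}$ commutes with $\partial/\partial\bar t_i$. If $m_i>0$, it kills $\tau_i$. Hence
$$|t^m|^{2\lambda}\tau_i\big|_{\lambda=0}=\begin{cases}\tau_i,&m_i=0,\\0,&m_i>0.\end{cases}\tag{5}$$

Now write $|\pi^*f|^2=v|t^m|^2$, with $v$ smooth and positive. For $\operatorname{Re}\lambda\gg0$,
$$\pi^*(|f|^{2\lambda}u)=v^\lambda P(\lambda m)\,\alpha,\qquad\pi^*(\bar\partial|f|^{2\lambda}\wedge u)=\bar\partial\big(v^\lambda P(\lambda m)\big)\wedge\alpha.\tag{6}$$
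Both expressions continue to $\lambda=0$, and the second has the value $\sum_i\tau_i\wedge\alpha$ there. By (4), only indices with $a_i>0$ contribute.

**Terms and their centres.** Suppose the chart is centred at $y\in\pi^{-1}(0)$, and put $D_i=\{t_i=0\}$. The ideal
$$\mathfrak p_{y,i}=\ker\big(\pi^*:\mathcal O\to\mathcal O_{D_i,y}\big)$$
is prime, since $\mathcal O_{D_i,y}$ is a domain. Shrink the chart so that, for each $i$, generators of $\mathfrak p_{y,i}$ pull back to multiples of $t_i$ and $\pi(D_i)$ lies in a pure-dimensional representative of $V(\mathfrak p_{y,i})$.

Cover the compact fibre $\pi^{-1}(0)$ by finitely many such charts. Choose cutoff functions $\chi$, compactly supported in the charts, whose sum is $1$ near the fibre. A *term* is a current
$$T=(T_1,\dots,T_N)=\pi_*(\chi\,\tau_i\wedge\alpha)$$
coming from one of these charts and an index $i$ with $a_i>0$. Its *centre* is $\mathfrak p_{y,i}$. The centre contains the entries of $f$, so it is nonzero. The component $T_k$ has bidegree $(0,k)$.

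Since $\pi$ is proper, (6) shows that near $0$ the current $R$ exists and
$$R=\sum_{\text{terms}}T.\tag{7}$$
Putting two choices of $f$ in $\mathcal H$ shows that $R$ does not depend on $f$.

**Proposition.** *Let $T$ be a term whose centre $\mathfrak p$ has codimension $q$.*

(a) *A power of $\mathfrak p$ kills $T$. In particular, $\operatorname{supp}T\subset V(\mathfrak p)$.*

(b) *Let $h\in\mathcal H$ and $W=V(h)$. Then $\mathbf 1_WT=T$ if $V(\mathfrak p)\subset W$, and $\mathbf 1_WT=0$ otherwise.*

(c) *If $T\ne0$, then $\mathfrak p\in\operatorname{Ass}M$ and $V(\mathfrak p)\subset Z_q$.*

*Proof.* (a) Generators of $\mathfrak p$ pull back to multiples of $t_i$, and $t_i^{a_i}\tau_i=0$.

(b) Write $|\pi^*h|^2=v|t^m|^2$, with $v$ smooth and positive. Then $m_i>0$ exactly when the entries of $h$ lie in $\mathfrak p$, that is, when $V(\mathfrak p)\subset W$. Apply (5), noting that $v^\lambda$ is an entire family of smooth functions equal to $1$ at $\lambda=0$.

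(c) Let $k$ be the least index with $T_k\neq0$.

*First, $q\le k$.* The component $T_k$ acts on test forms $\sum_{|I|=n-k}\phi_I\wedge d\bar z_I$. The map $\pi|_{D_i}$ takes values in $V(\mathfrak p)$, so its rank is at most $n-q$. If $k<q$, each $\pi^*dz_I$ therefore restricts to zero on $D_i$, and so has the form $t_iA+dt_i\wedge B$. Its conjugate kills $\tau_i$ by (4). This gives $T_k=0$, a contradiction.

*Second, $V(\mathfrak p)\subset Z_k$.* Outside $\pi^{-1}Z_k$ the form $\pi^*\sigma_k$ is smooth. There, (1) and continuity give
$$\alpha_k=t^a\pi^*\sigma_1\ \text{ if }k=1,\qquad\alpha_k=-\pi^*\bar\partial\sigma_k\wedge\alpha_{k-1}\ \text{ if }k\ge2.$$
If $k=1$, then $T_k=0$ outside $Z_k$ by (4). If $k\ge2$, then $T_k=\bar\partial\sigma_k\wedge T_{k-1}=0$ outside $Z_k$. By (2), $\mathbf 1_{Z_k}T_k=T_k\ne0$. Now (b) gives $V(\mathfrak p)\subset Z_k$.

*Third, $k\le\operatorname{pd}M_{\mathfrak p}$.* We have just shown that all $\rho_k$-minors of $F_k$ lie in $\mathfrak p$. Hence $(\operatorname{coker}F_k)_{\mathfrak p}$ is not free. Otherwise $F_k$ would be equivalent over $\mathcal O_{\mathfrak p}$ to an identity block of size $\rho_k$ bordered by zeros, and its $\rho_k$-minors would generate the unit ideal. This cokernel is a $(k-1)$st syzygy of $M_{\mathfrak p}$. Thus $M_{\mathfrak p}\neq0$ and $\operatorname{pd}M_{\mathfrak p}\ge k$.

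Together these give
$$q\le k\le\operatorname{pd}M_{\mathfrak p}=q-\operatorname{depth}M_{\mathfrak p}.$$
So $k=q$ and the depth is zero. ∎

## 4. Proof of the theorem

We may add any finite number of nonzero tuples to $\mathcal H$. This changes the terms, but not $R$ or the $R^{\mathfrak p}$, whose definitions do not involve $\pi$. In particular, (7) and (b) show that $\mathbf 1_WR$ exists for every $W=V(h)$. Putting two defining tuples in $\mathcal H$ shows that it depends only on $W$.

**Part 1.** Include in $\mathcal H$ tuples defining $V(\mathfrak p)$ and $W_{\mathfrak p}$ for all nonzero $\mathfrak p\in\operatorname{Ass}M$. By (b), $R^{\mathfrak p}$ is the sum of the nonzero terms whose centre $\mathfrak q$ satisfies $V(\mathfrak q)\subset V(\mathfrak p)$ and $V(\mathfrak q)\not\subset W_{\mathfrak p}$. By (c), $\mathfrak q$ is associated, so these conditions say exactly that $\mathfrak q=\mathfrak p$. Thus
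$$R^{\mathfrak p}=\sum_{T\text{ with centre }\mathfrak p}T.\tag{8}$$
Part 1 follows from (7), (8) and (c).

**Part 2.** Let $\mathfrak p\neq(0)$. By (8) and (a), $R^{\mathfrak p}$ is killed by a power of $\mathfrak p$ and is supported in $V(\mathfrak p)$. Given $W\not\supset V(\mathfrak p)$, add any tuple defining $W$ to $\mathcal H$. Then (8) and (b) give
$$\mathbf 1_WR^{\mathfrak p}=0\qquad\text{whenever }W\not\supset V(\mathfrak p).\tag{9}$$
This includes the SEP. The same statements hold for $R^{(0)}=F_0$, since $|h|^{2\lambda}|_{\lambda=0}=1$ as a distribution.

**Part 3.** Put $Q_{\mathfrak p}=\operatorname{ann}R^{\mathfrak p}$. Elements of $\mathfrak p$ act nilpotently on $\mathcal O^{r_0}/Q_{\mathfrak p}$, as just noted. Elements $g\notin\mathfrak p$ act injectively. Indeed, if $gR^{\mathfrak p}\xi=0$, then (2) and (9) give
$$R^{\mathfrak p}\xi=\mathbf 1_{V(g)}R^{\mathfrak p}\xi=0.$$
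Hence $Q_{\mathfrak p}$ is either $\mathfrak p$-primary or all of $\mathcal O^{r_0}$.

By definition, restrictions commute with multiplication by $\xi\in\mathcal O^{r_0}$. So $R\xi=0$ implies $R^{\mathfrak p}\xi=0$ for all nonzero $\mathfrak p$, and the converse holds by Part 1. The duality theorem, proved in §5, now gives
$$J=\ker F_0\cap\operatorname{ann}R=\bigcap_{\mathfrak p\in\operatorname{Ass}M}Q_{\mathfrak p}.$$

Suppose $J=\bigcap_{\mathfrak p\in S}Q_{\mathfrak p}$ for a subset $S\subset\operatorname{Ass}M$. Then $M$ embeds in $\bigoplus_{\mathfrak p\in S}\mathcal O^{r_0}/Q_{\mathfrak p}$, so $\operatorname{Ass}M\subset S$. Thus no $Q_{\mathfrak p}$ can be omitted. In particular each is proper, hence $\mathfrak p$-primary, and the decomposition is minimal. ∎

**Remark (the SEP holds on a whole neighbourhood).** Let $\mathfrak p\neq(0)$ be associated of codimension $q$, and put $A=\bigcup_{k>q}Z_k$. Since $\operatorname{pd}M_{\mathfrak p}\le q$, the third step of (c) shows that $V(\mathfrak p)\not\subset A$. By (9), $\mathbf 1_AR^{\mathfrak p}=0$ on a neighbourhood $X$ of $0$. We may assume that the resolution is exact as a complex of sheaves on $X$.

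Let $W$ be a germ of codimension greater than $q$ at any $x\in X$, and apply §3 at $x$. By (b), $R^{\mathfrak p}$ is a sum of terms there. By (c), if the variety of the centre of a nonzero term lies in $W$, it also lies in $A$. Hence $\mathbf 1_WR^{\mathfrak p}=\mathbf 1_W\mathbf 1_AR^{\mathfrak p}=0$ at $x$.

## 5. The duality theorem

The identity $J=\ker F_0\cap\operatorname{ann}R$ is [AW1, Theorem 1.1], and [AW2] takes it as known. For completeness we derive it from §3. The formal argument is that of [AW1, §2], with Proposition (c) replacing the vanishing theorem [AW1, Theorem 3.1].

Set $F_k=0$ and $\sigma_k=0$ for $k>N$. Outside $Z$ the complex is pointwise exact at $E_k$ for $k\ge1$, so
$$\sigma_kF_k+F_{k+1}\sigma_{k+1}=1,\qquad(\bar\partial\sigma_k)F_k=-F_{k+1}\bar\partial\sigma_{k+1}.\tag{10}$$
Below we multiply identities on the complement of $Z$ by $|f|^{2\lambda}$ or $\bar\partial|f|^{2\lambda}$. For $\operatorname{Re}\lambda\gg0$ the pullbacks to $Y$ are $C^1$. The identities and Leibniz's rule therefore hold for currents, and we may continue them to $\lambda=0$.

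**$J\subset\ker F_0\cap\operatorname{ann}R$.** Since $F_0F_1=0$, it suffices to show that $RF_1=0$. The maps $F_N,\dots,F_2$ resolve $\operatorname{coker}F_2\cong J$. Let
$$u'_k=\sigma_{k+1}\,\bar\partial\sigma_k\wedge\dots\wedge\bar\partial\sigma_2$$
be the forms of this resolution, and let $R'$ be its residue current. The module $J$ is torsion-free, so it has no nonzero associated prime. By (7) and (c), $R'=0$.

Moving $F_1$ to the left with (10) gives
$$u_1F_1=1-F_2u'_1,\qquad u_kF_1=(-1)^{k-1}\big(\bar\partial u'_{k-1}-F_{k+1}u'_k\big)\quad(k\ge2).$$
Multiply by $\bar\partial|f|^{2\lambda}$ and put $\lambda=0$. With $R'_0=0$, we obtain
$$R_kF_1=(-1)^k\big(\bar\partial R'_{k-1}+F_{k+1}R'_k\big)=0.$$

**$\ker F_0\cap\operatorname{ann}R\subset J$.** Suppose $F_0\xi=0$ and $R\xi=0$. Outside $Z$ we have $F_1u_1\xi=\xi$ and $u_{k+1}=\sigma_{k+1}\bar\partial u_k$. If $F_ku_k\xi$ is $\bar\partial$-closed, then (10) gives $F_{k+1}u_{k+1}\xi=\bar\partial u_k\xi$, which is again closed. By induction, this equality holds for all $k\geq1$.

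The currents $U_k=|f|^{2\lambda}u_k\xi|_{\lambda=0}$ exist by (6) and have bidegree $(0,k-1)$. They satisfy
$$F_1U_1=\xi,\qquad\bar\partial U_k=F_{k+1}U_{k+1}+R_k\xi=F_{k+1}U_{k+1}.$$
Starting from $w_{N+1}=0$, use the Dolbeault lemma for currents to solve
$$\bar\partial w_k=U_k-F_{k+1}w_{k+1},\qquad k=N,\dots,2.$$
Each right side is closed, because its $\bar\partial$ is $F_{k+1}(U_{k+1}-\bar\partial w_{k+1})$, which vanishes by the preceding step and $F_{k+1}F_{k+2}=0$. For the same reason $\psi=U_1-F_2w_2$ is closed, hence holomorphic. Finally $F_1\psi=\xi$, so $\xi\in J$. ∎

## References

[AW1] M. Andersson and E. Wulcan, *Residue currents with prescribed annihilator ideals*, Ann. Sci. École Norm. Sup. (4) 40 (2007), 985–1007. arXiv:math/0511237.

[AW2] M. Andersson and E. Wulcan, *Decomposition of residue currents*, J. Reine Angew. Math. 638 (2010), 103–118. arXiv:0710.2016.

[AW3] M. Andersson and E. Wulcan, *Direct images of semi-meromorphic currents*, Ann. Inst. Fourier 68 (2018), 875–900. arXiv:1411.4832.

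[BM] E. Bierstone and P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997), 207–302.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics 150, Springer, 1995.

[Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II*, Ann. of Math. 79 (1964), 109–326.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[JW] M. Jonsson and E. Wulcan, *On Bochner–Martinelli residue currents and their annihilator ideals*, Ann. Inst. Fourier 59 (2009), 2119–2142. arXiv:0811.0636.

[PTY] M. Passare, A. Tsikh and A. Yger, *Residue currents of the Bochner–Martinelli type*, Publ. Mat. 44 (2000), 85–117.
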